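\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{{\rm P}}
\newcommand{\p}{{\mathfrak p}}

\begin{document}

\title{Simple connectivity of large random simplicial complexes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Random graphs describe large systems whose members interact in pairs. When larger groups interact as well, the natural model is a random simplicial complex, and one of the first questions about such a complex is whether every loop in it can be contracted.

The Linial--Meshulam complex \cite{LM} has all edges on $n$ vertices and contains each triangle with probability $p$. Babson, Hoffman and Kahle \cite{BHK} showed that it is simply connected once $p$ exceeds a suitable multiple of $\sqrt{\log n/n}$. Gundert and Wagner \cite{GW} removed the logarithm, and the constant was lowered in \cite{KPS} and \cite{LP}. For the clique complex of a random graph with edge probability $p$, Kahle \cite{Kahle} obtained a bound of order $(\log n/n)^{1/3}$. Cohen Antonir, Peled, Shapira, Tyomkyn and Zhukovskii \cite{CPSTZ} improved it to one of order $n^{-1/3}$.

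Both models are instances of the multi-parameter model of Costa and Farber, in which vertices, edges and triangles have their own probabilities $p_0,p_1,p_2$. The main theorem of \cite{CF1}, Theorem 7.1, asserts simple connectivity under three conditions on these numbers; it is restated below as Corollary \ref{cf}. The argument given there combines the Nerve Lemma, a description of the law of an intersection of links, a sharp connectivity estimate based on counting trees, and two further first moment estimates.

In this paper we give a short direct proof of that theorem. It uses no result of \cite{CF1}. From probability it needs only the inequalities of Chebyshev and Chernoff, and from topology only the generators of the fundamental group provided by a spanning tree. The proof also gives more: when $np_0\to\infty$, the three conditions can be replaced by the single weaker condition
$$np_0\,p_1^3\,p_2^2\ \ge\ 60.$$

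We contract each short cycle towards an auxiliary vertex, the \emph{apex}, by sliding paths along intersections of links. Such sliding appears in \cite{BHK}. The closest earlier argument is that of Gundert and Wagner \cite{GW}, for $p_0=p_1=1$. From them we take the apex, the observation that one large component of an intersection of links is enough, and the device of building these components inside a reserved set of vertices. Large components of common neighbourhoods are also used in \cite{CPSTZ} for clique complexes. The step we add is to try $\lceil 1/p_1\rceil$ apexes at once. When $p_1$ is small a single apex may fail with constant probability, but the probability that all of them fail is small enough for a union bound over all short cycles.

We write edges, triangles and edge paths by listing their vertices. Homotopies of paths keep the endpoints fixed, and $[\,\cdot\,]$ denotes a homotopy class. The abbreviation a.a.s.\ means with probability tending to $1$ as $n\to\infty$.

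\section{The multi-parameter model}

\subsection{Marked simplexes}

Let $r\ge2$ and $\p=(p_0,\dots,p_r)\in[0,1]^{r+1}$; both may depend on $n$. Let $\Omega_n^r$ be the set of simplicial complexes of dimension at most $r$ with vertices in $\{1,\dots,n\}$. The measure of \cite{CF1} on this set is
\begin{equation}\label{measure}
\PP_{r,\p}(Y)=\prod_{i=0}^r p_i^{f_i(Y)}(1-p_i)^{e_i(Y)}.
\end{equation}
Here $f_i(Y)$ counts the $i$-simplexes of $Y$, and $e_i(Y)$ counts its \emph{external} $i$-simplexes, those which are not in $Y$ although their boundary is.

We use the usual description by independent choices. For each $i\le r$, \emph{mark} every $i$-simplex on $\{1,\dots,n\}$ with probability $p_i$, all marks being independent. Keep a simplex if all its non-empty faces, including itself, are marked. The outcome is a given complex $Y$ exactly when all simplexes of $Y$ are marked and none of its external simplexes is marked. So the outcome has law (\ref{measure}).

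\subsection{Fixing the vertices}\label{fixing}

Put $\omega=np_0$. The number $m$ of vertices of $Y$ is binomial, with mean $\omega$ and variance at most $\omega$. If $\omega\to\infty$, Chebyshev's inequality gives
\begin{equation}\label{vertices}
m\ge 0.9\,\omega\quad\mbox{a.a.s.}
\end{equation}
Conditioning on the vertex set of $Y$ does not affect the marks of edges and triangles. In the three lemmas below this set is fixed and denoted by $V$, with $|V|=m$.

\section{Intersections of links}

In this section we find a large component in the intersection of two links, and we explain how such components contract a cycle.

For distinct $a,x\in V$, let $L(a,x)$ be the $1$-skeleton of the intersection of the links of $a$ and $x$. Its vertices are the common neighbours of $a$ and $x$, and $uv$ is an edge of it when $auv$ and $xuv$ are both triangles of $Y$. Thus two common neighbours $u,v$ are joined in $L(a,x)$ exactly when $uv$, $auv$ and $xuv$ are marked, which has probability
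$$\rho=p_1p_2^2.$$

Fix a set $U\subset V$. For distinct $a,x\in V-U$, let $K(a,x)$ be the vertex set of a largest component of the subgraph of $L(a,x)$ induced by its vertices in $U$. Ties are broken by a fixed rule, and $K(a,x)=\emptyset$ if there are no such vertices.

\begin{lemma}\label{large}
Let $\mu=|U|p_1^2$ and suppose that $\mu\rho\ge18$. Then $|K(a,x)|\ge3/\rho$ with probability at least $1-2e^{-\mu/8}$.
\end{lemma}

\begin{proof}
This is the standard count of cuts. The number $N$ of common neighbours of $a$ and $x$ in $U$ is binomial with mean $\mu$. Chernoff's inequality \cite[Theorem 2.1]{JLR} gives $\PP(N\le\mu/2)\le e^{-\mu/8}$. Condition on the set of these neighbours, and assume $N>\mu/2$, so that $\rho N\ge9$. Pairs in this set are joined in $L(a,x)$ independently, with probability $\rho$.

If $|K(a,x)|<3/\rho$, all components have fewer than $N/3$ vertices. Collecting components one by one, we reach a set of between $N/3$ and $2N/3$ vertices with no edge to the remaining ones. The probability that such a set exists is at most
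$$2^N(1-\rho)^{2N^2/9}\le 2^Ne^{-2N}\le e^{-N}\le e^{-\mu/8}.\qedhere$$
\end{proof}

\begin{definition}{\rm
Let $a,x,y\in V-U$ be distinct. A vertex $w$ is an \emph{$a$-bridge} over the edge $xy$ if $wxy$ is a triangle of $Y$, and $w$ is joined in $L(a,x)$ to a vertex of $K(a,x)$ and in $L(a,y)$ to a vertex of $K(a,y)$.}
\end{definition}

\begin{lemma}\label{contract}
Let $\gamma$ be a cycle in $Y$ avoiding $U$, and let $a$ be a vertex outside $U$ and $\gamma$. If there is an $a$-bridge over every edge of $\gamma$, then $\gamma$ is null-homotopic in $Y$.
\end{lemma}

\begin{proof}
Let $x$ be a vertex of $\gamma$. If $uv$ is an edge of $L(a,x)$, the triangles $xuv$ and $auv$ give $[aux]=[auvx]=[avx]$. Hence the class $\lambda_x=[aux]$ is the same for all $u$ in the component of $L(a,x)$ containing $K(a,x)$. For an $a$-bridge $w$ over an edge $xy$ of $\gamma$, the triangle $wxy$ gives
$$\lambda_x\cdot[xy]=[awxy]=[awy]=\lambda_y.$$
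Going once round $\gamma$ from $x$, we obtain $\lambda_x\cdot[\gamma]=\lambda_x$. So $[\gamma]$ is trivial.
\end{proof}

\section{When can every loop be contracted?}

In this section we prove the following theorem and deduce from it the theorem of Costa and Farber.

\begin{theorem}\label{main}
Suppose that $\omega=np_0\to\infty$ and that $\omega p_1^3p_2^2\ge60$ for all large $n$. Then a random complex $Y\in\Omega_n^r$ with law $\PP_{r,\p}$ is simply connected a.a.s.
\end{theorem}

\begin{corollary}[{\cite[Theorem 7.1]{CF1}}]\label{cf}
Suppose that $\omega=np_0\to\infty$ and that
\begin{align}
\omega p_1^3&=3\log\omega+\omega_1,\label{c1}\\
\omega p_1^2p_2&=2\log\omega+\omega_2,\label{c2}\\
\omega p_1^3p_2^2&=3\log\omega+6\log p_1+\omega_3,\label{c3}
\end{align}
where $\omega_1,\omega_2,\omega_3\to\infty$. Then $Y$ is simply connected a.a.s.
\end{corollary}

\begin{proof}
For large $n$, (\ref{c1}) gives $\omega p_1^3\ge1$, that is, $6\log p_1\ge-2\log\omega$. Then (\ref{c3}) gives $\omega p_1^3p_2^2\ge\log\omega+\omega_3\to\infty$, and Theorem \ref{main} applies.
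\end{proof}

\begin{remark}{\rm
The exponents in Theorem \ref{main} cannot be improved. Costa and Farber \cite{CF2} proved that the fundamental group is a.a.s.\ non-trivial if $\omega p_1\to\infty$ and $\omega^{1+\epsilon}p_1^3p_2^2\to0$ for some $\epsilon>0$. We have not tried to optimise the constant $60$. For Linial--Meshulam complexes and for clique complexes, the order of magnitude in Theorem \ref{main} is already known from \cite{GW} and \cite{CPSTZ} respectively.}
\end{remark}

\begin{remark}{\rm
The proof in the arXiv version of \cite{CF1} requires all the graphs $L(a,x)$ to be connected. Its connectivity estimate bounds the probability of failure for one pair by $O(e^{-\omega_3}(\omega p_1^2)^{-2})$, but the union bound over pairs uses $\omega^{-2}$ in place of $(\omega p_1^2)^{-2}$. As written, that step therefore needs the extra hypothesis $\omega_3+4\log p_1\to\infty$. The proof below does not need these graphs to be connected, and it covers the whole stated range.}
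\end{remark}

The theorem rests on an estimate for a single short cycle.

\begin{lemma}\label{cycle}
Suppose that $mp_1^3p_2^2\ge54$ and that $m$ exceeds a suitable absolute constant. Let $\gamma$ be a cycle of length at most $5$ in the complete graph on $V$. Given that $\gamma\subset Y$, the probability that $\gamma$ is not null-homotopic in $Y$ is at most $m\exp(-m^{1/3}/8)$.
\end{lemma}

\begin{proof}
Put
$$t=\lceil1/p_1\rceil,\qquad b=\lceil m/3\rceil,\qquad s=bp_1^2p_2.$$
Since $sp_1p_2=bp_1^3p_2^2\ge18$, we have
\begin{equation}\label{sizes}
s\ge18/p_1\ge9t,\qquad s^3\ge b\,(sp_1p_2)^2\ge m.
\end{equation}
Also $p_1^3\ge1/m$, so $t\le m^{1/3}+1$. For large $m$ we may therefore fix disjoint sets $A,U,W\subset V$ avoiding $\gamma$, with $|A|=t$ and $|U|=|W|=b$. The vertices of $A$ are the apexes, the components lie in $U$, and we look for bridges in $W$.

Reveal the marks of all simplexes with no vertex in $W$. This determines the sets $K(a,x)$ for $a\in A$ and $x\in\gamma$. There are at most $5t$ of them, and they do not depend on the marks of the edges of $\gamma$. By Lemma \ref{large}, with $\mu=bp_1^2\ge s$, they all have at least $3/\rho$ elements, except with probability at most $10te^{-s/8}$. Condition on any outcome in which they do.

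If $\gamma$ is not null-homotopic, Lemma \ref{contract} provides for each $a\in A$ an edge $e_a$ of $\gamma$ with no $a$-bridge over it. Fix one of the at most $5^t$ possible assignments $a\mapsto e_a$. Call $w\in W$ \emph{useful} if it is an $a$-bridge over $e_a$ for some $a\in A$. To bound the probability that $w$ is useful, examine three disjoint groups of marks in turn.
\begin{enumerate}
\item With probability $1-(1-p_1)^t\ge1-e^{-1}$, some edge from $w$ to $A$ is marked. Let $a$ be the first apex joined to $w$, and write $e_a=xy$.
\item With probability $p_1^2p_2$, the simplexes $wx$, $wy$ and $wxy$ are all marked. Then $wxy$ is a triangle of $Y$, and $w$ is a vertex of both $L(a,x)$ and $L(a,y)$.
\item Each $u\in K(a,x)$ is now joined to $w$ in $L(a,x)$ if $uw$, $auw$ and $xuw$ are marked. These events are independent and have probability $\rho$, so all of them fail with probability at most $(1-\rho)^{3/\rho}\le e^{-3}$. The same bound holds for $y$.
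\end{enumerate}
Hence $w$ is useful with probability at least
$$(1-e^{-1})\cdot p_1^2p_2\cdot(1-2e^{-3})\ \ge\ \tfrac12\,p_1^2p_2.$$
Among the unrevealed marks, this event depends only on those of simplexes whose sole vertex in $W$ is $w$. So the $b$ vertices of $W$ are useful independently, and the probability that none is useful is at most $e^{-s/2}$.

By (\ref{sizes}), $5^t\le e^{2t}\le e^{s/4}$ and $s\ge m^{1/3}$. Summing over the assignments, we find that $\gamma$ fails to be null-homotopic with probability at most
$$10te^{-s/8}+5^te^{-s/2}\ \le\ (10t+1)e^{-s/8}\ \le\ m\exp(-m^{1/3}/8).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{vertices}) we may condition on a vertex set $V$ of size $m\ge0.9\,\omega$, so that $mp_1^3p_2^2\ge54$. In particular $p_1^2\ge m^{-2/3}$, and the probability that some two vertices have no common neighbour is at most
$$m^2(1-p_1^2)^{m-2}\le m^2\exp\big(-(m-2)m^{-2/3}\big).$$
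There are at most $m^5$ cycles of length at most $5$ on $V$. By Lemma \ref{cycle}, the probability that one of them lies in $Y$ and is not null-homotopic is at most $m^6\exp(-m^{1/3}/8)$. Both bounds tend to $0$ uniformly in $m\ge0.9\,\omega$.

Suppose that neither event occurs. Then $Y$ is connected and has a rooted spanning tree of depth at most $2$. Each edge outside the tree forms with it a cycle of length at most $5$. These cycles, joined to the root along the tree, generate $\pi_1(Y)$. All of them are null-homotopic, so $Y$ is simply connected.
\end{proof}

\end{document}
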